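\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Exc}{\mathrm{Exc}}

\title{The regularity of difference divisors at parahoric level}
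\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Difference divisors on unitary and GSpin Rapoport-Zink spaces are known to be regular at hyperspecial level for odd $p$. We prove that they remain regular in the presence of bad reduction, provided that differences are taken between consecutive members of the lattice chain. For unramified unitary groups we allow every parahoric level and every prime. For ramified unitary groups and GSpin groups we allow every vertex level and every odd prime; here the result holds on the blow-up of the worst points, after the exceptional divisors are removed. We also treat self-dual GSpin lattices at $p=2$. In general, neither the refinement of the differences nor the blow-up can be omitted.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
To a special quasi-homomorphism $x$, Kudla and Rapoport \cite{KR11} attach a divisor $\cZ(x)$ on the unitary Rapoport-Zink space of signature $(1,n-1)$. It is usually very singular. Terstiege found that the difference $\cZ(x)-\cZ(p^{-1}x)$ is regular, first for a GSpin space of rank $4$ \cite{Ter11} and then for unitary spaces over $\mathbb{Q}_p$ \cite{Ter13}. Zhu \cite[Theorem 1.2.1]{Zhu} extended this to unitary spaces over any $p$-adic field and to GSpin spaces of any rank. He also determined the support, the smooth locus and the tangent spaces of the difference divisor. These results require hyperspecial level and $p$ odd.

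Regular models also exist at many places of bad reduction. Unramified unitary spaces are semistable at every parahoric level. At a vertex level, ramified unitary spaces and GSpin spaces become regular when their worst points are blown up, by He, Luo and Shi \cite{HLS} and by Pappas and Zachos \cite{PZ22}. Special divisors with bad reduction have been described in small dimension by Sankaran \cite{San}, Shi \cite{Shi}, and He and Zhu \cite{HZ25,HZ26}, among others. In arbitrary dimension the unitary ones are known to be Cartier divisors \cite{How19,HLS,CHLZ}, and the almost self-dual GSpin case is studied in \cite{HZZ}. We know of no regularity theorem for difference divisors in this generality. The literal analogue of Zhu's theorem is false (Proposition \ref{sharp}).

\subsection{Main results}
Let $F/\mathbb{Q}_p$ be a finite extension whose residue field has $q$ elements, and let $n\geq2$. We consider a basic Rapoport-Zink space $\cN$ of one of the following kinds (see \S\ref{spaces}).
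\begin{itemize}
\item[(U1)] Unitary of signature $(1,n-1)$ for an unramified quadratic extension $E/F$, with any parahoric level and any $p$.
\item[(U2)] Unitary of signature $(1,n-1)$ for a ramified quadratic extension $E/F$, with level the stabilizer of any vertex lattice, and $p$ odd.
\item[(G1)] GSpin for a self-dual lattice of rank $n+1$ over $\mathbb{Z}_p$, with any $p$.
\item[(G2)] GSpin for a vertex lattice $L$ of rank $n+1$ over $\mathbb{Z}_p$ with $pL^\vee\subsetneq L\subsetneq L^\vee$, and $p$ odd.
\end{itemize}
For odd $p$, (G1) and (G2) cover all vertex lattices up to scaling the form. Let $\cO$ be the base ring of $\cN$, with uniformizer $\pi$ and residue field $\F$. In (U1) and (G1) put $\cM=\cN$ and $\Exc=\varnothing$. In (U2) and (G2) let $\cM$ be the blow-up of the worst points of $\cN$, with exceptional divisor $\Exc$. In (U2) this is the splitting model of \cite{HLS}, which includes the Kr\"amer model and the exotic smooth model for even $n$. In (G2) it is the model of \cite{PZ22}.

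The level determines a periodic lattice chain, of period $m$. Accordingly, each element $x$ of the space $\V$ of special quasi-homomorphisms gives a chain of special cycles on $\cM$,
\[
\cdots\subset\cZ_{i-1}(x)\subset\cZ_i(x)\subset\cdots,\qquad \cZ_{i+m}(x)=\cZ_i(\pi x).
\]
The special fiber of $\cM$ is a sum of effective divisors $\cT_1+\cdots+\cT_m$, indexed modulo $m$ (\S\ref{local}). We define the \emph{difference divisors} by
\[
\cD_i(x)=\cZ_i(x)-\cZ_{i-1}(x).
\]
For $m=1$ this is Terstiege's definition. For $m=2$ they are, in the usual notation, $\mathcal{Y}(x)-\cZ(x)$ and $\cZ(x)-\mathcal{Y}(\pi^{-1}x)$. Put $\nu=q^2-1$ in (U1), and $\nu=q-1$ in the other cases.

\begin{theorem}\label{main}
Let $x\in\V$ be nonzero. Each $\cZ_i(x)$ is an effective Cartier divisor on $\cM$, possibly empty, and the following hold for all $i\in\mathbb{Z}$.
\begin{itemize}
\item[(i)] In (U1) and (G1), $\cD_i(x)$ is regular. In (U2) and (G2), every component of $\Exc$ has multiplicity at most one in $\cD_i(x)$. The divisor $\widetilde{\cD}_i(x)$ obtained by removing these components is regular and meets $\Exc$ transversally.
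\item[(ii)] A point $z\in\cZ_i(x)(\F)$ lies on $\cD_i(x)$ if and only if $z\notin\cZ_{i-1}(x)$ or $z\in\cT_i$.
\item[(iii)] There is an equality of formal schemes
\[
\cD_i(x)\cap\nu\cZ_{i-1}(x)=\cT_i\cap\nu\cZ_{i-1}(x).
\]
At each $\F$-point of this intersection, $\cD_i(x)$ and $\cT_i$ have the same Zariski tangent space.
\item[(iv)] At a point $z\in\cD_i(x)(\F)$ outside $\Exc$, the divisor $\cD_i(x)$ is formally smooth over $\cO$ if and only if $z\notin\cZ_{i-1}(x)$ and $z$ lifts to $\cZ_i(x)(\cO/\pi^2)$.
\end{itemize}
\end{theorem}

At hyperspecial level $\cT_i$ is the whole special fiber, so the theorem contains all parts of \cite[Theorem 1.2.1]{Zhu}. We do not treat ramified unitary groups or GSpin groups at parahoric levels other than vertex levels, nor (U2) and (G2) at $p=2$.

\subsection{Strategy and novelty of the proof}
As in \cite{Zhu}, we fix a point $z$ and study all divisors of the chain together. Zhu recognizes their equations by evaluating them at $\cO$-points. A regular model has no $\cO$-point through a non-smooth point, so we work over the complete local ring instead.

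There are two steps. First, we show that the smallest $\cZ_i(x)$ through $z$ is regular there, up to one copy of $\Exc$. This is a first order computation on the local model. The degenerate cases are excluded by the Frobenius invariance of $x$, an idea that goes back to Ogus \cite{Ogu79} and is also used in \cite{Zhu}. Second, if $f$ and $t_i$ are equations of $\cZ_{i-1}(x)$ and $\cT_i$, we show that $\cD_i(x)$ has an equation congruent to $t_i$ modulo $f^\nu$.

In (U2) and (G2) this congruence comes from deformation theory along the thickening $q\cZ_{i-1}(x)$ of $\cZ_{i-1}(x)$. In (G2) one must first know that the crystalline lift of a special endomorphism stays special over the singular model. We deduce this from a closed formula for the display in the Clifford algebra. In (U1) and (G1), where $p=2$ is allowed, we view the equation of a special divisor as a point of a formal group of extensions. Such groups are familiar from Serre-Tate theory and from Chai \cite{Cha}, and our use of them imitates Artin's period map to the formal Brauer group \cite{Art74}.

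\subsection{Applications}
The theorem factors the local equation of any special divisor into primes.

\begin{corollary}\label{branches}
Let $x\neq0$. Every formal branch of $\cZ_i(x)$ at an $\F$-point, with its reduced structure, is regular. Let $z_0$ be a worst point, and let $j$ be the least index for which $z_0$ lies on the $j$-th special cycle of $x$ on $\cN$. For $i\geq j$, the exceptional divisor above $z_0$ has multiplicity
\[
1+\lfloor i/2\rfloor-\lfloor j/2\rfloor\ \text{ in (U2)},\qquad 1+i-j\ \text{ in (G2)}
\]
in $\cZ_i(x)$.
\end{corollary}

\subsection{The structure of the paper}
In \S\ref{review} we define the spaces and their special cycles and choose local coordinates. In \S\ref{def} we compute the obstruction to lifting a special homomorphism. In \S\ref{firstsec} we treat the first special divisor through a point. In \S\ref{reg} we prove the congruence and Theorem \ref{main}, and we show that the form of the theorem is forced.

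\subsection{Notations}
Let $\varpi$ be a uniformizer of $F$ and let $W=\cO_{\breve F}$. In the GSpin cases $F=\mathbb{Q}_p$ and $\varpi=p$. In (U2) we take $E=F(\pi)$ with $\pi^2=\varpi$, and $\cO=W[\pi]$. Otherwise $\cO=W$ and $\pi=\varpi$. For a quadratic form $Q$ put $(a,b)=Q(a+b)-Q(a)-Q(b)$; self-dual means that this pairing is perfect. A vector is \emph{unimodular} if its entries generate the unit ideal.

A \emph{module} over a base ring will mean, when speaking of $p$-divisible groups, a strict formal $p$-divisible $\cO_F$-module. Dieudonn\'e theory is covariant and relative to $\cO_F$, with Hodge sequence $0\to\Fil X\to\D(X)\to\Lie X\to0$. Let $B$ be an artinian local $W$-algebra with residue field $\F$. An ideal $J\subset B$ with $J^q=0$ is always given the trivial $\cO_F$-divided powers, which are nilpotent. By Grothendieck-Messing theory \cite[Appendix B]{FGL08}, lifts of a module $X$ from $B/J$ to $B$ correspond to lifts of $\Fil X$ to a direct summand of $\D(X)(B)$. A homomorphism lifts if and only if it respects the lifted filtrations. We apply this to quotients of complete local rings by passing to the limit. By \emph{rigidity} we mean that a homomorphism over $B$ is determined by its reduction to $\F$.

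\section{Special cycles on Rapoport-Zink spaces}\label{review}
\subsection{Rapoport-Zink spaces and special cycles}\label{spaces}
\subsubsection{The unitary case}
In (U1), fix a self-dual periodic lattice chain of period $m$ in a hermitian space of dimension $n$. The space $\cN$ classifies polarized chains of isogenies $\alpha_i:X_{i-1}\to X_i$ of this type, together with a quasi-isogeny in the special fiber to a supersingular framing chain $\mathbb{X}_\bullet$ (\cite{RZ96}, see also \cite[\S3]{CHLZ}). Each $X_i$ is a module of relative height $2n$ with an $\cO_E$-action of signature $(1,n-1)$. We have $X_{i+m}=X_i$, and $m$ consecutive isogenies compose to $\varpi$. Let $Y$ be the canonical lift of signature $(0,1)$.

In (U2), fix an even integer $0\leq h\leq n$. Consider framed triples $(X,\iota,\lambda)$ of relative height $2n$. We require $\Pi=\iota(\pi)$ to have characteristic polynomial $(T-\pi)(T+\pi)^{n-1}$ on $\Lie X$, and the polarization $\lambda$ to have kernel of order $q^h$ contained in $X[\Pi]$. The space $\cN$ is the largest $\cO$-flat closed formal subscheme of their moduli space \cite{HLS}. Put $X_i=X$ for even $i$ and $X_i=X^\vee$ for odd $i$, with $\alpha_1=\lambda$, $\alpha_2\alpha_1=\Pi$ and $m=2$. One of the two isogenies is an isomorphism if $h=0$ or $h=n$. Let $Y$ be the Lubin-Tate module for which $\Pi$ acts on $\Lie Y$ by $-\pi$.

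In both cases $\V=\Hom_{\cO_E}(Y_\F,\mathbb{X}_0)\otimes\mathbb{Q}$. The cycle $\cZ_i(x)$ is the locus where the quasi-homomorphism $Y\to X_i$ induced by $x$ and the chain is a homomorphism.

\subsubsection{The GSpin case}
In (G1) with $p$ odd, $\cN$ is the space of \cite{HP17}. For $p=2$ we let $\cN$ be the completion, at any supersingular $\F$-point, of the integral canonical model of the GSpin Shimura variety \cite{KMP16,AGHMP}. Nothing is lost, since Theorem \ref{main} is a statement about complete local rings. Let $X$ be the Kuga-Satake $p$-divisible group and $\V$ the space of special quasi-endomorphisms. Then $m=1$, and $\cZ_i(x)$ is the locus where $p^ix$ is an endomorphism of $X$.

In (G2), adjoin a central element $\Pi$ with $\Pi^2=p$, and write $L=A'\oplus\Pi A''$ with $A'$ and $A''$ nonzero and self-dual. Let $C$ be the Clifford algebra of $A=A'\oplus A''$ and put $H=C[\Pi]$. The group $G=\mathrm{GSpin}(L[1/p])$ acts on $H[1/p]$ by left multiplication, and the stabilizer of $H$ is the parahoric attached to $L$. Let $\cN$ be the basic Rapoport-Zink space for this Hodge embedding (\cite{HK19}; see \cite[\S7.4]{PZ22} and \cite{HeZh}). Its universal $p$-divisible group $X$ carries the right action of $H$, and in particular an endomorphism $\Pi$. The space $\V$ consists of the quasi-endomorphisms of the framing object that act on its isocrystal $H\otimes W[1/p]$ by left multiplication by an element of $L\otimes W[1/p]$. Following the pattern of \cite{HZ26}, we let $\cZ_i(x)$ be the locus where $\Pi^ix$ is an endomorphism of $X$. Here $m=2$.

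In (U2) and (G2), a point of $\cN(\F)$ is a \emph{worst point} if $\Pi$ kills $\Lie X$ there. We keep the notation $\cZ_i(x)$ for the pullback to $\cM$.

\subsection{Local coordinates}\label{local}
From now on we fix $z\in\cM(\F)$, with complete local ring $(R,\m)$. Let $u\in R$ be an equation of $\Exc$; it is a unit if $z\notin\Exc$. Put
\[
\n=\m^2\ \text{ if } z\notin\Exc,\qquad \n=\m^2+(u)\ \text{ if } z\in\Exc .
\]
In each case we now describe $R$ and the equations $t_i$ of the divisors $\cT_i$.

\subsubsection{The case (U1)}
The $\cO_E$-action splits $\D(X_i)$ into two components. Let $\D_0(X_i)$ be the one that contributes a line to $\Lie X_i$, and let $\ell_i:\D_0(X_i)\to R$ be the projection to this line, periodically trivialized. Define $t_i$ by $\ell_i\alpha_i=t_i\ell_{i-1}$. The filtrations on the other components are determined by the polarization. Hence square-zero deformations of the chain correspond to lifts of the periodic chain of line quotients $\ell_i$. The local model is the semistable one for $\mathrm{GL}_n$ and $(1,0,\dots,0)$. Thus $R$ is regular, $t_1\cdots t_m=\varpi$, and the nonunits among $t_1,\dots,t_m$ are part of a regular system of parameters. See \cite[Chapter 3]{RZ96}, and \cite[Appendix A]{RSZ21} for $p=2$.

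\subsubsection{The case (G1)}\label{g1facts}
Here $R$ is a power series ring over $W$ and $t_i=p$. We use the following facts from \cite[\S\S4--5]{Mad16} and, for all $p$, from \cite[\S4.3]{AGHMP}. There is a self-dual $W$-lattice $\mathbf{V}$ of endomorphisms of the Dieudonn\'e module of $X_z$, with a Frobenius $\Phi$ on $\mathbf{V}[1/p]$, whose $\Phi$-fixed vectors are the special endomorphisms of $X_z$. Moreover:
\begin{itemize}
\item[(a)] The locus to which a special endomorphism lifts is cut out by one equation.
\item[(b)] Lifts of $z$ to $\F[\epsilon]$ correspond to isotropic lifts of the Hodge line in $\mathbf{V}/p\mathbf{V}$. A lift to $W$ gives an isotropic lift $W\lambda\subset\mathbf{V}$, and $\Phi(p^{-1}W\lambda+\lambda^\perp+p\mathbf{V})\subset\mathbf{V}$.
\item[(c)] A special endomorphism that lifts to a point with values in $\F[\epsilon]$ or $W/p^2$ is orthogonal to the Hodge line of that point.
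\end{itemize}

\subsubsection{The case (U2)}
The blown-up local models in (U2) and (G2) are those of \cite{HLS} and \cite{PZ22}. We derive the coordinates that we need.

Let $A'=W^{n-h}$ and $A''=W^h$. Put $A_0=A'\oplus A''$, $A_1=A'\oplus\Pi^{-1}A''$, $\Lambda_i=A_i[\Pi]$ for $i=0,1$, and $\Lambda_{i+2}=\Pi^{-1}\Lambda_i\simeq\Lambda_i$. The hermitian form is the dot product on $A'$, and $\Pi$ times a perfect alternating form on $A''$. Put $Q(e)=e\cdot e/2$. The local model $M$ is the flat closure of the generic fiber in the scheme of self-dual chains of $\Pi$-stable filtrations $\Fil_i$ of the $\Lambda_i$ with our signature.

Let $(R_0,\m_0)$ be the complete local ring of $\cN$ at the image of $z$, and put $\fa=\m_0^2+(\varpi)$. In (U2) this is just $\m_0^2$. By \cite[Theorem 3.16, Proposition 3.33]{RZ96}, every trivialization of the polarized chain $\D(X_\bullet)(\F)$ by $\Lambda_\bullet$ extends to one over $R_0$ that is \emph{constant modulo $\fa$}. This means that it agrees with the crystalline identification $\D(X_i)(R_0/\fa)=\D(X_i)(\F)\otimes_\F R_0/\fa$. The Hodge filtration then identifies $R_0$ with a complete local ring of $M$.

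Suppose $h<n$. Let $U\subset M$ be the open set where $\Fil_i$ is complementary to $A_i$ for $i=0,1$. It is a closed subscheme of the space of pairs $(N_0,N_1)$, where $N_i$ is the matrix of $\Pi+\pi$ on $\Lambda_i/\Fil_i\simeq A_i$. Let $\widehat U$ be the $\cO$-scheme of tuples $(e,\eta,s,u)\in\mathbb{A}^{n-h}\times\mathbb{A}^h\times\mathbb{A}^2$ such that $e$ and $(s,\eta)$ are unimodular and
\[
usQ(e)=\pi .
\]
Put $r=uQ(e)$. The group $\mathbb{G}_m^2$ acts freely, with $(a,b)$ sending a tuple to $(ae,b\eta,a^{-1}bs,a^{-1}b^{-1}u)$.

\begin{lemma}\label{chartu}
The blow-up of $U$ at the worst point is $\widehat U/\mathbb{G}_m^2$, with exceptional divisor $u=0$. For a fixed invertible alternating matrix $\Omega$ over $W$ we have
\[
N_0=u\,(se,\Omega\eta)^{t}\,(e,r\eta),\qquad N_1=u\,(e,-r\Omega\eta)^{t}\,(se,\eta).
\]
\end{lemma}
\begin{proof}
Over a field of characteristic zero, identify both eigenspaces of $\Pi$ with $A_0$ by projection. A filtration is the sum of a hyperplane $\ker\ell$ in the $\pi$-eigenspace and its annihilator in the $(-\pi)$-eigenspace. If $\ell=(\ell',\ell'')$, this annihilator is spanned by $v=(\ell',\pi^{-1}\Omega\ell'')$, where $\Omega$ comes from the alternating form. The filtration is complementary to $A_0$ if and only if $\ell(v)=2Q(\ell')\neq0$, and then $N_0=\pi Q(\ell')^{-1}v^t\ell$. The same holds for $A_1$ and $N_1$, with $\ell$ and $v$ replaced by $(\ell',\pi^{-1}\ell'')$ and $(\ell',-\Omega\ell'')$.

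Taking $\ell=(e,r\eta)$ gives the displayed formulas. Since $\widehat U$ is flat, they define a map $\widehat U\to U$. The entries of $N_0$ and of $N_1$ span the same $\cO$-module, and $\operatorname{tr}N_0=2\pi$. So the entries of $N_0$ generate the ideal of the worst point, which becomes $(u)$ on $\widehat U$.

Conversely, take a point of $U$ over an $\cO$-flat local domain $S$ in which this ideal is principal, say $(u)$. Then $N_0=u\,v_0^t\ell$ with $v_0$ and $\ell$ unimodular. Here $v_0=s(\ell',\pi^{-1}\Omega\ell'')$ with $s$ in the fraction field, and $usQ(\ell')=\pi$. If $\ell''$ is unimodular, then $s/\pi\in S$ and $Q(\ell')$ is a unit. So $\ell'$ is unimodular in any case, and $s\in S$. Now $e=\ell'$ and $\eta=s\ell''/\pi$ give a point of $\widehat U(S)$, unique up to $\mathbb{G}_m^2$. This gives the inverse map on the blow-up.
\end{proof}

The special fiber of $M$ is a connected union of Schubert varieties in an affine flag variety \cite[\S3]{PR09}, so it has only one closed orbit. The worst point is a fixed point, hence it lies in the closure of every orbit. Thus every orbit meets $U$, and we choose the trivialization so that $z$ lies above $U$.

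Let $\ell_0=(e,r\eta)$ on $A_0$ and $\ell_1=(se,\eta)$ on $A_1$. Extend them to $\Lambda_i\otimes_WR$ by $\ell_i(\Pi a)=\pi\ell_i(a)$, and to all $i$ by periodicity. By Lemma \ref{chartu} there are unimodular vectors $v_i\in\Lie X_i$ such that
\begin{equation}\label{obsu}
(\Pi+\pi)a\equiv u\,\ell_i(a)\,v_i\pmod{\Fil_i}\qquad\text{for all } a\in\Lambda_i\otimes_WR .
\end{equation}
We have $\ell_i\alpha_i=t_i\ell_{i-1}$, where $t_i=s$ for odd $i$ and $t_i=uQ(e)$ for even $i$.

Now suppose $h=n$. Then $\Lambda_1$ has a perfect symmetric form for which $\Fil_1$ and $(\Pi+\pi)\Lambda_1$ are Lagrangian. Each hyperplane of $(\Pi+\pi)\Lambda_1$ is its intersection with a unique Lagrangian of the other family. This gives a closed immersion of $\mathbb{P}^{n-1}_\cO$ into the Grassmannian with the same generic fiber as $M$. Hence $M=\mathbb{P}^{n-1}_\cO$ and there is no worst point. Formula (\ref{obsu}) holds with $u=1$ and $\ell_i$ the tautological form. We have $t_i=\pi$ for odd $i$ and $t_i=1$ for even $i$.

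\subsubsection{The case (G2)}\label{g2facts}
The local model $M$ is a closed subscheme of the Grassmannian of $H_W$ (\cite[Proposition 2.3.7]{KP18}, cf.\ \cite[\S6]{HeZh}). It is the closure of the quadric of right ideals $\lambda H$, where $\lambda=a'+\Pi a''$ is a nonzero isotropic vector. Let $U\subset M$ be the open set where the filtration is complementary to $C$. There it equals $(\Pi+Z)C$ for a unique $Z\in C$.

Consider a point of the generic fiber. If $Q(a'')\neq0$, the point lies in $U$ and $Z=a'a''/Q(a'')$, as one sees from $\lambda a''$. If $Q(a'')=0$, then $\lambda H$ contains a nonzero element of $C$, namely one of $a'a''$, $a'$, $a''$. Hence $U$ is the flat hypersurface $Z^2=p$ in the cone of decomposable tensors in $A'\otimes A''$. The worst point is $Z=0$. Its blow-up is the quotient by $\mathbb{G}_m^2$ of
\[
\widehat U=\{(u,e',e''):\ e'\in A',\ e''\in A''\text{ unimodular},\ -u^2Q(e')Q(e'')=p\},\qquad Z=ue'e''.
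\]
The special fiber of $M$ is again a connected union of Schubert varieties \cite{PZh13}, so every orbit meets $U$.

The tangent spaces of this special fiber are spanned by smooth formal curves. Away from the worst point this is clear, since the special fiber has normal crossings. At the worst point the lines through the tensors $e'e''$ with $Q(e')Q(e'')=0$ span $A'_\F\otimes A''_\F$, because one of the two ranks is at least $2$. So the Hodge embedding is very good, by \cite[Proposition 5.3.11]{KPZ}, and the results of \cite[\S\S3.1--3.3, 4.2]{KP18} apply, as corrected in \cite{KPZ}.

We state what they give. Define $R_0$ and $\fa$ as in (U2), and let $\hW(\cdot)$ be the Zink ring, with Frobenius $\varphi$. Choose a tensor-preserving identification of the Dieudonn\'e module of $X_z$ with $H_W$ for which the Hodge filtration lies in $U$. Then $R_0$ can be identified with the corresponding complete local ring of $M$, in such a way that:
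\begin{itemize}
\item[(a)] The Dieudonn\'e display of $X$ has underlying module $P=H\otimes\hW(R_0)$. Its submodule $P_1$ is the preimage of the universal filtration. Its divided Frobenius $\Phi_1:P_1\to P$ is $a\mapsto\Psi\varphi(a)$ for some $\Psi\in G(\hW(R_0)[1/p])$.
\item[(b)] The resulting trivialization of $\D(X)$ is constant modulo $\fa$.
\item[(c)] The Hodge filtration of a $W$-point of $R_0$, viewed in the Dieudonn\'e module $H_W$, is a point of $M(W)$.
\end{itemize}

Put $\Lambda_i=A'\oplus\Pi A''$ for even $i$ and $\Lambda_i=A''\oplus\Pi A'$ for odd $i$. Let $\alpha_i:\Lambda_{i-1}\to\Lambda_i$ be multiplication by $\Pi$. Define
\begin{align*}
\ell_i(a'+\Pi a'')&=(a',e')-uQ(e')(a'',e'')&&(i\text{ even}),\\
\ell_i(a''+\Pi a')&=(a'',e'')+uQ(e'')(a',e')&&(i\text{ odd}).
\end{align*}
Then $\ell_i\alpha_i=t_i\ell_{i-1}$ on $\widehat U$, where $t_i=uQ(e'')$ for odd $i$ and $t_i=-uQ(e')$ for even $i$. Exchanging $A'$ with $A''$ and $u$ with $-u$ exchanges the two parities.

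In both (U2) and (G2), $\ell_i$ is the unique line quotient of $\Lambda_i$ that extends the tautological one on the generic fiber. So the divisors $\cT_i=\{t_i=0\}$ do not depend on our choices.

\begin{lemma}\label{coords}
In all four cases $R$ is regular and $u\notin\m^2$. Moreover $t_i=u^{\varepsilon_i}t_i'$ with $t_i'\notin\n$, where $\varepsilon_i=1$ in (G2) and for even $i$ in (U2), and $\varepsilon_i=0$ otherwise.
\end{lemma}
\begin{proof}
Only the two schemes $\widehat U$ need comment. A self-dual quadratic form is a smooth function on unimodular vectors. Hence $u,s,Q(e)$, respectively $u,Q(e'),Q(e'')$, are part of an \'etale coordinate system on the ambient smooth $\cO$-scheme. The equation of $\widehat U$ sets $\pi$ equal to a monomial in them, up to sign. So $\widehat U$ is regular, and those coordinates that vanish at a point of the special fiber are part of a regular system of parameters. These properties descend along the $\mathbb{G}_m^2$-torsor.
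\end{proof}

\section{Deformation theory}\label{def}
Fix a nonzero $x\in\V$, and let $I_i\subset R$ be the ideal of $\cZ_i(x)$.

\subsection{The formal group of extensions}
Let $K$ be $F$ or its unramified quadratic extension. Let $Y$ and $X$ be any two modules over $R$ with $\cO_K$-action. For an artinian local $R$-algebra $B$ with residue field $\F$, let $\cH(Y,X)(B)$ be the set of isomorphism classes of $\cO_K$-linear extensions of modules
\[
0\to X_B\to X'\to Y_B\to0
\]
equipped with a splitting over $\F$. This is an abelian group under the Baer sum, and it is additive in $X$ and in $Y$.

\begin{lemma}\label{ext}
The functor $\cH(Y,X)$ is a formal Lie group over $R$ with Lie algebra
\[
\mathfrak{h}=\Hom_{\cO_K\otimes R}(\Fil Y,\Lie X).
\]
There is a homomorphism $\delta:\Hom_{\cO_K}(Y_\F,X_\F)\to\cH(Y,X)(R)$, functorial in $X$, such that the zero locus of $\delta(y)$ is the locus to which $y$ lifts.
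\end{lemma}
\begin{proof}
By rigidity, the objects classified have no nontrivial automorphisms. Let $J\subset B$ have square zero, and take an extension $X'$ over $B/J$. Its lifts to $B$ correspond to the $\cO_K$-stable lifts of $\Fil X'$ that contain $\Fil X_B$ and map onto $\Fil Y_B$. These correspond to the $\cO_K\otimes B$-linear maps $\Fil Y_B\to\D(X')(B)/\Fil X_B$ that lift the inclusion into $\D(Y)(B)$ and are prescribed modulo $J$. Since $\Fil Y_B$ is projective over $\cO_K\otimes B$, they form a nonempty torsor under $J\otimes_R\mathfrak{h}$, naturally in $(B,J)$. Schlessinger's criterion now shows that the functor is pro-representable and formally smooth, with Lie algebra $\mathfrak{h}$.

Let $\delta(y)$ be the extension $X\oplus Y$ with the splitting $(y,1)$. It is trivial over $B$ exactly when this splitting lifts to $B$, that is, when $y$ lifts.
\end{proof}

\begin{lemma}\label{unip}
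If $F=K=\mathbb{Q}_p$ and $X_\F$ is supersingular, then $\cH(X,X)_\F$ is killed by a power of $p$.
\end{lemma}
\begin{proof}
The group $X_\F$ is isogenous to a power of the formal group $\mathbb{E}$ of dimension $1$ and height $2$. By additivity it suffices to treat the one-dimensional formal group $\cH(\mathbb{E},\mathbb{E})$ over $\F$. It has commuting left and right actions of $\mathrm{End}(\mathbb{E})$, an order in a quaternion algebra. If its height were finite, we would get a homomorphism from the matrix algebra $\mathrm{M}_4(\mathbb{Q}_p)$ to a division algebra. This is impossible, so it is killed by $p$.
\end{proof}

\subsection{The obstruction on the blow-up}
\begin{proposition}\label{obs}
Assume (U2) or (G2), and let $z\in\cZ_j(x)$.
\begin{itemize}
\item[(i)] There are elements $x_i\in\Lambda_i\otimes R/I_j^q$ for $i\geq j$, with $x_{i+1}=\alpha_{i+1}x_i$, such that $u\ell_i(x_i)$ generates the image of $I_i$ in $R/I_j^q$.
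\item[(ii)] Let $\bar y\in\Lambda_j\otimes\F$ be the reduction of $x_j$. Then $u\ell_j(\bar y)$ generates the image of $I_j$ in the $\F$-algebra $R/\fa R$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of the unitary case]
The module $\D(Y)$ is free of rank one over $\cO_E\otimes R$, and $\Fil Y=(\Pi+\pi)\D(Y)$. Evaluate the crystals on $R/I_j^q\to R/I_j$, and let $x_i$ be the image in $\D(X_i)$ of a generator of $\D(Y)$. The map $Y\to X_i$ lifts exactly where $(\Pi+\pi)x_i\in\Fil_i$. By (\ref{obsu}) this is the locus $u\ell_i(x_i)=0$. For (ii), argue in the same way on $R_0/\fa\to\F$, where the trivialization is constant, and pull back to $R/\fa R$.
\end{proof}

\begin{proof}[Proof of the GSpin case]
\emph{Step 1: identities in the Clifford algebra.} Regard $u,e',e''$ as free variables, and put
\[
Z=ue'e'',\qquad g=\Pi+Z,\qquad\bar g=\Pi-Z,\qquad\xi=g\bar g=p+u^2Q(e')Q(e'').
\]
Let $y=a'+\Pi a''$. Then $yZ-Zy=u\big((a',e')e''-(a'',e'')\Pi e'\big)$. We also have $\bar ge''=\Pi e''-uQ(e'')e'$ and $\bar g\,\Pi e'=\xi e'+uQ(e')\bar ge''$. Since $\bar gyg=\xi y+\bar g(yZ-Zy)$, we get
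\begin{equation}\label{cliff}
\bar gyg=\xi\big(y-u(a'',e'')e'\big)+u\,\ell_0(y)\big(\Pi e''-uQ(e'')e'\big).
\end{equation}
Over an $R$-algebra we have $\xi=0$, and the Hodge filtration is both the image of $g$ and the kernel of $\bar g$. By (\ref{cliff}) and its analogue for odd $i$,
\begin{equation}\label{obso}
\text{an element $y$ of $\Lambda_i$ preserves the Hodge filtration}\iff u\,\ell_i(y)=0 .
\end{equation}

As $p$ is odd, the trace form of $C$ gives an orthogonal projection $C\to A$. Extend it $\Pi$-linearly and project from $A[\Pi]=\Lambda_0\oplus\Lambda_1$ to $\Lambda_i$. The resulting projector $\pr_i:H\to\Lambda_i$ commutes with conjugation by $G$. Once $p\xi$ is inverted, $\Pi g=p+ue'(\Pi e'')$ is a point of $G$. Hence $\pr_i(\bar gcg)=\bar g\pr_i(c)g$ for all $c$, as a polynomial identity.

\emph{Step 2: the display.} Base change the display of \S\ref{g2facts}(a) to $R$. Let $\mathcal{I}$ be the kernel of $\hW(R)\to R$, with divided Frobenius $\varphi_1=\varphi/p$. Lift the values of $u,e',e''$ at $z$ to $W$, so that each of $u$, $Q(e')$, $Q(e'')$ that vanishes at $z$ also vanishes in $W$. The map $\hW(R)\to R\times_\F W$ is surjective, so we can lift $u,e',e''$ to $\hW(R)$ compatibly. Then $\xi\in\mathcal{I}$ maps to $p\in W$, so $\varphi_1(\xi)$ is a unit. We have
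\[
P_1=gP+\mathcal{I}P=\{a\in P:\bar ga\in\mathcal{I}P\}.
\]
For $a\in P_1$ we have $\varphi(g)\varphi_1(\bar ga)=\varphi_1(\xi)\varphi(a)$. Therefore
\begin{equation}\label{display}
\Phi_1(a)=\gamma\,\varphi_1(\bar ga),\qquad\text{where }\gamma=\varphi_1(\xi)^{-1}\Psi\varphi(g)=\varphi_1(\xi)^{-1}\Phi_1(g).
\end{equation}
The image of $\Phi_1$ generates $P$, so $\gamma$ is a unit of the algebra $H\otimes\hW(R)$. Moreover $\Pi\gamma\in G(\hW(R)[1/p])$, and $\hW(R)$ has no $p$-torsion. So conjugation by $\gamma$ commutes with $\pr_i$.

\emph{Step 3: lifts remain special.} Let $B$ be an artinian quotient of $R/I_j^p$ and let $J=I_jB$. The divided powers identify the kernel $\mathcal{I}'$ of $\hW(B)\to B/J$ with $\mathcal{I}_B\oplus J$, and $\varphi_1$ extends to it by zero on $J$. In the same way $\Phi_1$ extends to $P_1'=gP_B+\mathcal{I}'P_B$, and (\ref{display}) remains valid. We use Zink's theory \cite{Zin01}. Endomorphisms of $X_{B/J}$ correspond bijectively to endomorphisms of $P_B$ that preserve $P_1'$ and commute with $\Phi_1$. Such an endomorphism lifts to $X_B$ if and only if it preserves the Hodge filtration in $H\otimes B$.

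By rigidity, $\Pi^jx$ commutes with the right action of $H$. So it acts on $P_B$ as left multiplication by some $c\in H\otimes\hW(B)$. Left multiplication by an element $c$ preserves $P_1'$ and commutes with $\Phi_1$ if and only if
\begin{equation}\label{fixed}
\bar gcg\in\mathcal{I}'P_B\qquad\text{and}\qquad\gamma\,\varphi_1(\bar gcg)=\varphi_1(\xi)\,c\,\gamma .
\end{equation}
Indeed, the equation expresses commutation on $gP_B$. Multiplying it on the right by $\varphi(\bar g)$ gives $\gamma\varphi(\bar gc)=c\gamma\varphi(\bar g)$, which implies commutation on $\mathcal{I}'P_B$.

By Steps 1 and 2, $\pr_j(c)$ also satisfies (\ref{fixed}). The image of $c$ in $H_W$ lies in $\Lambda_j\otimes W$, because $x\in\V$. So $c$ and $\pr_j(c)$ induce the same endomorphism of $X_z$, and $c=\pr_j(c)$ by rigidity. Let $x_i$ be the image of $\Pi^{i-j}c$ in $\Lambda_i\otimes B$, and pass to the limit over $B$. Now (i) follows from (\ref{obso}).

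For (ii), the crystalline realization of $\Pi^jx$ on $R_0/\fa\to\F$ is the constant $\bar y$, by \S\ref{g2facts}(b). Pull back to $R/\fa R$ and apply (\ref{obso}).
\end{proof}

\begin{corollary}\label{principal}
In all four cases, if $z\in\cZ_i(x)$, then $I_i$ is principal and contained in $(u)$.
\end{corollary}
\begin{proof}
In (U2) and (G2), Proposition \ref{obs}(i) and Nakayama's lemma show that $I_i$ is generated by a multiple of $u$. In the other cases $u$ is a unit. For (G1) use \S\ref{g1facts}(a). For (U1) use Lemma \ref{ext} with $K=E$: since $\Fil Y=\D_0(Y)$, the group $\cH(Y,X_i)$ has dimension one.
\end{proof}

\section{The first special divisor through a point}\label{firstsec}
\subsection{Statement}
\begin{proposition}\label{first}
Suppose that $z\in\cZ_i(x)$ and $z\notin\cZ_{i-1}(x)$. Then $I_i=(uf)$ for some $f\notin\n$.
\end{proposition}
By Corollary \ref{principal} we can write $I_i=(uf)$. In (U2) and (G2), if $z\in\Exc$, then $\fa R=(u^2)$. In that situation Proposition \ref{obs}(ii) gives
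\begin{equation}\label{onexc}
(f)=(\ell_i(\bar y))\quad\text{in } R/(u).
\end{equation}
We now prove $f\notin\n$ case by case.

\subsection{The unitary case}
\begin{proof}[Proof in (U1)]
Let $D_j$ be the $0$-component of the Dieudonn\'e module of $X_{j,z}$. The $D_j$ form a lattice chain, and $\ell_j$ induces a surjection $D_j\to\F$. Let $y$ be the image under $x$ of a generator of the $0$-component for $Y_\F$. If $\mathsf{V}$ denotes the Verschiebung, the image of the Dieudonn\'e module of $Y_\F$ is spanned by $y$ and $\mathsf{V}^{-1}y$. Hence $z\in\cZ_j(x)$ if and only if $y\in D_j$ and $\ell_j(y)=0$. Over a square-zero thickening of $\F$, the obstruction to lifting $Y\to X_i$ is the value of $\ell_i$ on the crystalline realization of $y$.

Suppose $y\notin D_{i-1}$. Let $[a,b]$ be the largest interval containing $i$ such that $t_j$ is a unit for $a<j\leq b$. Then $b-a<m$, so $D_b/D_{a-1}$ is an $\F$-vector space in which $y\neq0$. Choose a linear form $\mu$ on it with $\mu(y)\neq0$. For $j\in[a,b]$, normalize $\ell_j$ to be the restriction of $\ell_b$, and deform it to $\ell_j+\epsilon\mu$. Do this periodically, and leave the other $\ell_j$ unchanged. This is a chain of line quotients over $\F[\epsilon]$, so it defines a tangent vector at $z$. The obstruction there is $\epsilon\mu(y)\neq0$. Thus $f\notin\m^2$.

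Suppose $y\in D_{i-1}$. Then $\ell_{i-1}(y)\neq0$. Let $Y'\to Y_\F$ be the isogeny given by the image of $\mathsf{V}$ in the Dieudonn\'e module. It is an isomorphism on $0$-components. Moreover $x$ gives a homomorphism $Y'\to X_{i-1,z}$, since the image of the Dieudonn\'e module of $Y'$ is spanned by $y$ and $\mathsf{V}y$. Evaluate the crystals on $R/\m^2\to\F$. The realization of $y$ in $\D_0(X_i)$ is then $\alpha_iy'$, where $y'\in\D_0(X_{i-1})$ lifts $y$. The obstruction is $t_i\ell_{i-1}(y')$, a unit multiple of $t_i$. So $f\notin\m^2$ by Lemma \ref{coords}.
\end{proof}

\begin{proof}[Proof in (U2)]
Let $D_j$ be the Dieudonn\'e module of $X_{j,z}$. Let $y$ be the image under $x$ of a $W[\Pi]$-generator of the Dieudonn\'e module of $Y_\F$. Then $z\in\cZ_j(x)$ if and only if $y\in D_j$. On the Dieudonn\'e module of $Y_\F$, the operators $\mathsf{V}$ and $\Pi$ have the same image. Hence $y\in\mathsf{V}D_{i+1}$ if and only if $y\in\Pi D_{i+1}=D_{i-1}$. Our hypothesis therefore gives two conditions:
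\begin{equation}\label{twou}
\bar y\notin\alpha_i(\Lambda_{i-1}\otimes\F),\qquad\text{and the image of $\bar y$ in $\Lie X_{i+1,z}$ is nonzero.}
\end{equation}
By (\ref{onexc}) on $\Exc$, and by Proposition \ref{obs}(ii) elsewhere, it suffices to show that $\ell_i(\bar y)\notin\n$.

If $h=n$, then $i$ is odd and $\bar y$ is not divisible by $\Pi$. So $\ell_i(\bar y)$ cuts out a hyperplane in the special fiber $\mathbb{P}^{n-1}_\F$, and we are done.

Let $h<n$. The cotangent space of $\widehat U$ at a point above $z$ has the differentials of the entries of $e,\eta,s,u$ as a basis. So it suffices to find a nonzero partial derivative of $\ell_i(\bar y)$ with respect to $e$ or $\eta$. We may assume $i\in\{0,1\}$. Write $\bar y=(a',a'')+\Pi(b',b'')$ in the basis of $A_i$.

If $i=1$, then $a''\neq0$ by (\ref{twou}), and the $\eta$-derivative of $\ell_1(\bar y)$ is $a''$. If $i=0$, then $a'\neq0$, and
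\[
\ell_0(\bar y)=e\cdot a'+rc,\qquad c=\eta\cdot a''+s\,e\cdot b'+rs\,\eta\cdot b''.
\]
Suppose $r\neq0$ at $z$. Then $s=0$ there, and the $\eta$-derivative is $ra''$. If this vanishes, the $e$-derivative is $a'\neq0$. Suppose instead $r=0$ at $z$. Then the $e$-derivative is $a'+uce$. The image of $\bar y$ in $\Lambda_1\otimes\F$ is $(a',0)+\Pi(b',a'')$. By Lemma \ref{chartu}, its class in $\Lie X_{1,z}$ is
\[
(a',0)+N_1(b',a'')=(a'+uce,0).
\]
This is nonzero by (\ref{twou}).
\end{proof}

\subsection{The GSpin case}
\begin{proof}[Proof in (G1)]
This is the argument of Ogus \cite{Ogu79}, and it works for $p=2$. The vector $y=p^ix$ lies in $\mathbf{V}$ but not in $p\mathbf{V}$. Suppose $f\in\m^2$, and choose a $W$-point with Hodge line $W\lambda$. Then $y$ lifts to every $\F[\epsilon]$-point. By \S\ref{g1facts}(b) and (c), $y$ is orthogonal to $\lambda^\perp$ modulo $p$, so $y=a\lambda+pv$ with $a\in W$ and $v\in\mathbf{V}$. It also lifts to the chosen point modulo $p^2$. Hence $(v,\lambda)\in pW$, that is, $v\in\lambda^\perp+p\mathbf{V}$. Now $y=\Phi y\in p\mathbf{V}$ by \S\ref{g1facts}(b), a contradiction.
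\end{proof}

\begin{proof}[Proof in (G2)]
By symmetry we may assume that $i$ is even. Let $y=a'+\Pi a''\in\Lambda_0\otimes W$ be the realization of $\Pi^ix$. By hypothesis $y\notin\Pi H_W$, so $a'$ is nonzero modulo $p$. If $z\in\Exc$, then by (\ref{onexc}) the element $f$ cuts out $\{(a',e')=0\}$ in $\mathbb{P}(A'_\F)\times\mathbb{P}(A''_\F)$. This divisor is smooth or empty, so $f\notin\n$.

Let $z\notin\Exc$, and suppose $f\in\m^2$. In the rest of the proof $u,e',e''$ denote the lifts to $W$ chosen in Step 2 of the proof of Proposition \ref{obs}, so that $\xi=p$. Equation (\ref{fixed}) for $B=\F$ shows that $p^{-1}\bar gyg$ lies in $H_W$ but not in $\Pi H_W$. Put $w=a'-u(a'',e'')e'$. Taking the $A'$-component in (\ref{cliff}), we obtain
\begin{equation}\label{twoo}
pw-u^2Q(e'')\,\ell_0(y)\,e'\not\equiv0\pmod{p^2}.
\end{equation}
The derivative of $\ell_0(y)$ with respect to $e'$ in a direction $\beta$ is $(w,\beta)$. By Proposition \ref{obs}(ii), it vanishes modulo $p$ whenever $\beta$ is tangent to the special fiber of $\widehat U$.

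If $Q(e'')=0$, every $\beta$ is tangent. Then $w\equiv0\pmod p$, which contradicts (\ref{twoo}).

Otherwise $Q(e'')$ is a unit and $Q(e')=0$. Every $\beta$ orthogonal to $e'$ is tangent, so $w\equiv ce'\pmod p$ for some $c\in W$. In this case $R$ is formally smooth, so it has a $W$-point. By \S\ref{g2facts}(c), the Hodge filtration of that point comes from some $(u_1,e'+p\beta,e_1'')\in\widehat U(W)$ congruent to $(u,e',e'')$ modulo $p$. The equation of $\widehat U$ gives
\[
u^2Q(e'')(e',\beta)\equiv-1\pmod p .
\]
Since $f\in\m^2$, the endomorphism $y$ lifts to this point modulo $p^2$. By (\ref{obso}) this means $\ell_0(y)+p(w,\beta)\equiv0\pmod{p^2}$. Hence $u^2Q(e'')\ell_0(y)\equiv pc\pmod{p^2}$, which again contradicts (\ref{twoo}).
\end{proof}

\section{Regularity of the difference divisors}\label{reg}
\subsection{Local equations of difference divisors}
\begin{proposition}\label{cong}
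Suppose that $z\in\cZ_{i-1}(x)$ and $I_{i-1}=(f)$ with $f\neq0$. Then $I_i=(fd)$, where
\[
d=t_i+f^\nu b\qquad\text{for some } b\in R \text{ with } f^\nu b\in\m^2 .
\]
\end{proposition}
\begin{proof}
Outside (G1) we have $\nu\geq2$, so the last condition is automatic.

\emph{Cases (U2) and (G2).} By Corollary \ref{principal}, $I_i=(fd)$ for some $d$. Apply Proposition \ref{obs}(i) with $j=i-1$. Since $u\ell_i(x_i)=t_i\,u\ell_{i-1}(x_{i-1})$, we get $(fd,f^q)=(ft_i,f^q)$. As $R$ is a domain, $d$ and $t_i$ generate the same ideal in the local ring $R/(f^{q-1})$. So they agree there after $d$ is multiplied by a unit.

\emph{Case (U1).} The one-dimensional formal groups $\cH_j=\cH(Y,X_j)$ carry an action of $\cO_E$. On all their Lie algebras it is given by the same embedding $\cO_E\to W$. By averaging, choose coordinates $T$ on which the $(q^2-1)$-th roots of unity act linearly. The homomorphism $\cH_{i-1}\to\cH_i$ induced by $\alpha_i$ commutes with them. After rescaling a coordinate, its derivative is $t_i$ by Lemma \ref{ext}. So it has the form
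\[
T\longmapsto T\big(t_i+b_1T^{q^2-1}+b_2T^{2(q^2-1)}+\cdots\big).
\]
It sends the point $\delta(x)$ of $\cH_{i-1}$ to the point $\delta(x)$ of $\cH_i$. The coordinates of these points generate $I_{i-1}$ and $I_i$, which gives the claim.

\emph{Case (G1).} Choose coordinates $T=(T_1,\dots,T_N)$ on $\cH=\cH(X,X)$, and let $T^{(p)}$ be the vector of their $p$-th powers. Modulo $p$, multiplication by $p$ factors through Frobenius. Hence
\[
[p](T)=p\,\theta(T)+\psi(T^{(p)}),
\]
where $\theta(T)\equiv T$ modulo degree $2$ and $\psi(0)=0$. Let $S$ be the linear part of $\psi$. By Lemma \ref{unip}, the map $v\mapsto Sv^{(p)}$ on $\F^N$ is nilpotent.

Put $y=p^{i-1}x$. By Lemma \ref{ext}, $\delta(y)=fv$ with $v$ unimodular. Therefore
\[
\delta(py)=f\,(pv_1+f^{p-1}v_2),\qquad v_1\equiv v,\quad v_2\equiv Sv^{(p)}\pmod\m .
\]
By Corollary \ref{principal}, the entries of $pv_1+f^{p-1}v_2$ generate a principal ideal $\mathfrak{d}\subset\m$, and $I_i=f\mathfrak{d}$. By nilpotence, $v_2$ is not a nonzero multiple of $v_1$ modulo $\m$. So there is a linear form $\mu$ with $\mu(v_1)=1$ and $b=\mu(v_2)\in\m$. The element $d=p+f^{p-1}b$ lies in $\mathfrak{d}$ but not in $\m^2$. Hence it generates $\mathfrak{d}$.
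\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{main}]
All assertions can be checked on the complete local rings at $\F$-points. Since $x\neq0$, there is a least integer $j$ with $z\in\cZ_j(x)$. We claim that for all $i\geq j$,
\begin{equation}\label{factor}
I_i=(d_jd_{j+1}\cdots d_i),\qquad d_j=u\,d_j',\qquad d_k=u^{\varepsilon_k}d_k'\ \ (k>j),\qquad d_k'\notin\n\ \ (k\geq j).
\end{equation}
For $i=j$ this is Proposition \ref{first}. Assume it for $i-1$. Then $I_{i-1}=(f)$ with $f\neq0$, and Proposition \ref{cong} provides
\begin{equation}\label{dcong}
d_i=t_i+f^\nu b,\qquad f^\nu b\in\m^2 .
\end{equation}
If $z\notin\Exc$, then $u$ is a unit and $d_i\notin\m^2$ by Lemma \ref{coords}. If $z\in\Exc$, then $u$ divides $f$ and $\nu\geq2$. So $d_i=u^{\varepsilon_i}d_i'$ with $d_i'\equiv t_i'\pmod u$, and $d_i'\notin\n$ by the same lemma. This proves (\ref{factor}).

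In particular $\cZ_i(x)$ is a Cartier divisor. The divisor $\cD_i(x)$ has equation $d_i$ at $z$ if $i\geq j$, and does not pass through $z$ if $i<j$. The condition $d_i'\notin\n$ says that $d_i'$ is a unit or is part of a regular system of parameters, which can be taken to include $u$ when $z\in\Exc$. This proves (i). For $i=j$ we have $d_j\in\m$, and for $i>j$ we have (\ref{dcong}). This proves (ii) and (iii).

For (iv), the ring $\overline R=R/(d_i)$ is regular with residue field $\F$. It is formally smooth over $\cO$ if and only if $\pi$ does not lie in the square of its maximal ideal. This holds if and only if there is an $\cO$-algebra map $\overline R\to\cO/\pi^2$. If $i>j$, then $\pi\in(t_i)\subset(d_i)+\m^2$, so $\overline R$ is not formally smooth. If $i=j$, then $\overline R$ is the complete local ring of $\cZ_i(x)$, and the criterion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{branches}]
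By (\ref{factor}), the prime factors of a generator of $I_i$ are the nonunits among $u,d_j',\dots,d_i'$. None of them lies in $\m^2$. On $\Exc$, the exponent of $u$ is $1+\sum_{j<k\leq i}\varepsilon_k$, which is the stated number by Lemma \ref{coords}.
\end{proof}

\subsection{Sharpness}
Finally we show that the refinement and the blow-up are both needed, even when $\cN$ is itself regular. At a given point, the hypotheses on $x$ below hold as soon as $x$ is sufficiently divisible by $\pi$.

\begin{proposition}\label{sharp}
Let $x\in\V$ be nonzero.
\begin{itemize}
\item[(i)] In (U1), let $z\in\cZ_i(\pi^{-1}x)(\F)$ be a point at which $\cN$ is not formally smooth. Then $\cZ_i(x)-\cZ_i(\pi^{-1}x)$ is singular at $z$.
\item[(ii)] In (G2), suppose that $A''$ has rank one, so that $\cN$ is regular. Let $i$ be even, and let $z_0\in\cZ_{i-1}(x)$ be a worst point with complete local ring $R_0$. On $\operatorname{Spec}R_0$, the difference of the divisorial parts of $\cZ_i(x)$ and $\cZ_{i-1}(x)$ has an ordinary double point.
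\end{itemize}
\end{proposition}
\begin{proof}
In (i), the divisor is $\cD_{i-m+1}(x)+\cdots+\cD_i(x)$. At least two of $\cT_1,\dots,\cT_m$ pass through $z$. By Theorem \ref{main}(ii), so do at least two of the summands.

In (ii), the chart $U$ is defined in affine $n$-space by setting a self-dual quadratic form equal to $p$, so it is regular. The exceptional divisor above $z_0$ is $\mathbb{P}(A'_\F)$, and the strict transform of the divisor in question is $\widetilde{\cD}_i(x)$. By the proof of Theorem \ref{main}, the latter has an equation congruent to $Q(e')$ modulo $u$. So the projectivized tangent cone at $z_0$ is the smooth quadric $Q(e')=0$.
\end{proof}

\end{document}
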